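\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Topk}{\textsc{Top}-$k$}
\newcommand{\Thr}{\textsc{Threshold}-$v$}
\newcommand{\Rankk}{\textsc{Rank}-$k$}
\newcommand{\Sieve}{\textbf{Sieve}}
\newcommand{\FindAll}{\textbf{FindAll}}
\newenvironment{algo}[1]{\par\medskip\hrule\smallskip\noindent\textbf{Algorithm} #1\par\smallskip\hrule\smallskip\noindent\ignorespaces}{\par\hrule\medskip}

\title{The Instance Complexity of Top-$k$\\ in the Noisy Value and Comparison Models}
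\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen-Addad, Mallmann-Trenn and Mathieu [SODA'20] studied how the number of noisy queries needed to select the best $k$ of $n$ elements depends on the multiset of values. Their bounds match under restrictions on $k$, on the number of ties and on the number of distinct values.

We determine this complexity up to an absolute constant factor for \emph{every} multiset, every $k$ and every error probability $\delta\le 1/3$, both for noisy comparisons and for noisy value queries. For comparisons, one algorithm that knows nothing about the instance is optimal on all instances and runs in $O(\log^* n)$ expected rounds. For value queries, the answer involves a truncated entropy of the multiplicities. This settles the entropy conjecture of the above paper: it is false as stated, and becomes true after one missing term and the trivial linear term are added. Finally, we show that on distinct values, linearly many value queries force $\Omega(\log k)$ rounds.
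\end{abstract}

\section{Introduction}

A committee has to accept $k$ of $n$ submissions. It can ask a reviewer to grade one submission (a \emph{value query}) or to compare two (a \emph{comparison query}), and each answer is reliable only with probability $2/3$. Feige, Raghavan, Peleg and Upfal~\cite{FRPU94} showed that this problem, \Topk, takes $\Theta(n\log 2k)$ queries in the worst case when $k\le n/2$. A particular instance can be much easier. Ties at the boundary allow many correct outputs, and knowing how often each grade occurs makes it possible to detect wrong answers by counting.

Cohen-Addad, Mallmann-Trenn and Mathieu~\cite{CMM20} therefore considered the \emph{instance complexity} of a multiset $V$. This is the least number of queries spent on the permutations of $V$ by an algorithm that may be designed for $V$ but must be correct on all inputs. Let $\lambda$, $\kappa$ and $\mu$ be the numbers of values above, equal to and below the $k$th largest. Let $s=\lambda+\kappa-k$, let $n_w$ be the multiplicity of the value $w$, and put
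\[
M=\lambda+\frac{\kappa}{s+1},\qquad \Phi=\sum_{w} n_w\log\min\{n_w,M\},
\]
where the sum runs over the distinct values of $V$. Throughout, $1\le k\le n/2$; for larger $k$, reverse the order and select the complement.

It is shown in \cite[Theorems 3.4 and 3.5]{CMM20} that $\Omega(n\log M)$ queries are needed if $V$ has $O(n^{1-\eps})$ distinct values and $\kappa\le n^{\eps/3}$, and that $O(n\log 2M+k^3)$ comparisons suffice, in $O(\log^*n\cdot\log\log M)$ rounds.\footnote{The introduction of \cite{CMM20} announces $k\log k$ in place of $k^3$. Neither term is optimal on all instances. Theorem numbers refer to the arXiv version.}

\paragraph{Our results.} We remove these restrictions and close the gaps in the query complexity. Table~\ref{tbl} gives a summary.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
 & \textbf{Instance Complexity} & \textbf{References}\\ \hline
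\Topk, comparisons & $\Theta\big(n\log\frac1\delta+n\log M+k\log(\mu+1)\big)$ & Theorems \ref{thm:cu}, \ref{thm:cl}\\ \hline
\Topk, values & $\Theta\big(n\log\frac1\delta+\Phi+k\log(\mu+1)\big)$ & Theorems \ref{thm:vu}, \ref{thm:vl}\\ \hline
\Thr & $\Theta\big(n\log\frac1\delta+\sum_w n_w\log\min\{n_w,\bar k\}+\bar k\log\bar k\big)$ & Corollary \ref{cor:thr}\\ \hline
\end{tabular}
\caption{Expected number of queries for error probability $\delta\le1/3$, for every multiset. In the last row, $k_v$ elements have value at least $v$, and $\bar k=\min\{k_v,n-k_v\}\ge1$.}
\label{tbl}
\end{table}

\begin{itemize}
\item \textbf{The Comparison Model:} The first row is attained by an \emph{oblivious} algorithm, one that is told nothing about $V$. It uses $O(\log^*n)$ expected rounds. This cannot be improved in general, because for $k=1$ a linear number of queries already forces $\Omega(\log^*n)$ rounds \cite{GS10,CMM20}. The algorithm tolerates adaptive lies, whereas the lower bound needs only independent random errors.

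\item \textbf{The Value Model:} Here $n\log M$ is replaced by $\Phi$, and the algorithm makes use of $V$. If there are $O(n^{1-\eps})$ distinct values, then half of the elements have multiplicity $\Omega(n^\eps)$ and the first two rows agree. On all such instances the oblivious algorithm is thus optimal in the value model too.

\item \textbf{The Entropy Conjecture:} \Thr\ asks for all elements of value at least $v$. Conjecture~3.3 of \cite{CMM20} predicts the complexity $\Theta(\sum_w n_w\log\min\{n_w,\bar k\})$ for $\delta=1/3$. By the third row, the conjectured lower bound always holds, and the conjectured upper bound holds up to the trivial term $n$ when $\bar k\le n/\log n$. In general the upper bound fails. If every value occurs twice and $\bar k=n/2$, the conjecture predicts $\Theta(n)$ and the truth is $\Theta(n\log n)$.

\item \textbf{Rounds in the Value Model:} For distinct values (\Rankk), the second row shows that the bound $O(n+k\log n)$ of \cite[Theorem 4.1]{CMM20} is tight. That paper asks whether it can be attained in few rounds. We show that $qn$ queries and $r$ rounds require $qr=\Omega(\log k)$ (Theorem~\ref{thm:rounds}). We do not have a matching upper bound on rounds in this model.
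\end{itemize}

\paragraph{Technical Contributions.} The main obstacle to a lower bound for all instances is that an algorithm designed for $V$ can count. As in \cite{CMM20}, we hide the relevant elements among other liars. We then show that exact counts within large groups change probabilities by a factor that a large deviation bound absorbs (Lemma~\ref{lem:game}). With comparisons, rare values can be merged into large groups, because an algorithm with few queries seldom manages to compare two elements of nearby rank.

With value queries, counting does help. A false grade may create a surplus, which reveals it. But an adaptive adversary can cancel the surplus with a second lie, and so build a long chain of lies ending at a frequent value, whose holders are too numerous to check reliably. Our algorithm cuts such chains at random places and follows them backwards. The analysis shows that nearly all surviving errors lie in small balanced components, and these cannot contain an element of the output.

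\subsection{Previous Work}

Rounds in noisy selection were studied by Goyal and Saks \cite{GS10}, by Braverman, Mao and Weinberg \cite{BMW16}, and by Braverman, Mao and Peres \cite{BMP19}. For distinct values, \cite[Theorem 4.2]{CMM20} proves the comparison lower bound $\Omega(n\log k)$. Huang, Liu and Rutschmann \cite{HLR23} treat the selection of one element of approximately prescribed rank. Top-$k$ identification when the error probabilities depend on the pair is studied in \cite{AKP22,GR26}.

For Boolean inputs, Wang, Ghaddar, Zhu and Wang \cite{WGZW24} and Gu, Li and Xu \cite{GLX25} found the leading constant for threshold functions; the latter also did so for counting. A general worst-case lower bound for Boolean functions appears in \cite{GLX26}. These works do not address arbitrary multisets, for which the bounds of \cite{CMM20} are the best we know of.

We borrow several ideas. Elimination with tower-like confidence comes from \cite{GS10,CMM20}, and asymmetric tests of single bits appear in \cite{GLX25}. Pivots from a sample go back to Floyd and Rivest \cite{FR75}. Re-examining a value that is claimed too often is the idea of the \Rankk\ algorithm of \cite{CMM20}.

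\subsection{Preliminaries}

\subsection*{Notation and Models}

The input is a set $X$ of $n$ elements with real values, forming the multiset $V=\{v_1\ge\dots\ge v_n\}$. An element is \emph{high}, \emph{tied} or \emph{low} if its value is above, equal to or below $v_k$. A correct output contains all high elements, no low element, and all but $s$ of the tied elements. We write $\succ$ for the order by value with ties broken by index, and $\rk$ for the rank in this order, the largest element having rank $1$. Logarithms are binary, $\log^*$ is taken to be at least $1$, and $C$ denotes a sufficiently large absolute constant.

\begin{definition}
A value query asks for the value of an element. A comparison query asks whether the value of $x$ is at least that of $y\ne x$. Each query comes with an independent coin that is \emph{good} with probability $2/3$. If the coin is good, the answer is true. Otherwise it is chosen by an adversary who knows the input and the whole past. For comparisons, \emph{symmetric noise} refers to the adversary who always chooses the false answer. A \emph{round} is a batch of queries chosen before any of them is answered.
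\end{definition}

A \emph{test with error $\eps$} repeats a query $\lceil18\ln(1/\eps)\rceil$ times and returns the most frequent answer. It is \emph{sound} if more than half of its coins are good. By Hoeffding's inequality this has probability at least $1-\eps$, and a sound test is right whatever the adversary does. Two value tests with error $1/6$ simulate a comparison, so comparison algorithms run in the value model with constant overhead.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] $\max\{1,k/(s+1)\}\le M\le k$.
\item[(b)] $a\log n\le a\log a+n\le n\log 2a$ for $1\le a\le n$.
\item[(c)] If $\mu<n/4$, then $\kappa>s>n/4$, $M\le\lambda+4$ and $\kappa\ge M/2$. If $\mu\ge n/4$, then $M\le2\mu$.
\item[(d)] $(\lambda+\kappa)\log M=O(n+\Phi+k\log(\mu+1))$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), use $s+1\le\kappa\le(k-\lambda)(s+1)$ and $k\le\lambda+\kappa$. For (b), use $\log(n/a)\le n/a$. Part (c) follows from $s=n-k-\mu$ and $M\le k\le n/2$. In both cases of (c), $k\log M$ obeys the bound in (d). Finally $\lambda<k$, and either $\kappa<M\le k$ or $\kappa\log M\le\Phi$.
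\end{proof}

\subsection*{Instance-Optimality}

We use the notion of \cite{CMM20}, with the error probability as a parameter.

\begin{definition}
Let $0<\delta\le1/3$. An algorithm is \emph{$\delta$-correct} if it is correct with probability at least $1-\delta$ on every input and against every adversary. Its \emph{cost on $V$} is the supremum, over permutations of $V$ and adversaries, of its expected number of queries. The \emph{instance complexity} of $V$ is the infimum of this cost over all $\delta$-correct algorithms.
\end{definition}

\subsection*{Organization of the Paper}

Section~\ref{sec:cmp} treats comparisons and develops the tools common to both models. Section~\ref{sec:val} treats value queries and the entropy conjecture. Section~\ref{sec:rounds} proves the lower bound on rounds. The appendix lists the standard inequalities we use.

\section{Instance-Optimality in the Comparison Model}\label{sec:cmp}

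\begin{theorem}\label{thm:cu}{\bf (Oblivious Algorithm for \Topk)}
In the noisy comparison model there is a $\delta$-correct algorithm, given only $X$, $k$ and $\delta$, that on every input has
\begin{enumerate}
\item expected query complexity $O(n\log(M/\delta)+k\log(\mu+1))$ and
\item expected round complexity $O(\log^*n)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:cl}{\bf (Lower Bound for Every Instance)}
For every $V$, every $\delta$-correct algorithm for \Topk\ in the noisy comparison model has cost $\Omega(n\log(M/\delta)+k\log(\mu+1))$ on $V$. This holds even if correctness and cost refer to symmetric noise only.
\end{theorem}

\subsection{Upper Bound (comparison model) -- Proof of Theorem \ref{thm:cu}}

In the next two lemmas there are $N$ elements, an unknown number $P$ of them are \emph{positive}, and a single query asks whether a given element is positive. An example is being larger than a fixed pivot.

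\begin{lemma}\label{lem:sieve}
For $\eps,\eta\in(0,1/2]$ there is a procedure $\Sieve(\eps,\eta)$ that discards each positive element with probability at most $\eps$ and keeps each other element with probability at most $\eta$. It uses $O(N\log(1/\eps)+P\log(1/\eta))$ expected queries and $O(\log^*(1/\eta))$ rounds.
\end{lemma}
\begin{proof}
Let $b_1=100/\eps$, and as long as $b_i<1/\eta$ let $b_{i+1}=\min\{e^{\sqrt{b_i}},1/\eta\}$. There are $O(\log^*(1/\eta))$ terms. In round $i$, test every remaining element with error $1/b_i$ and discard those that fail.

The sequence increases, $b_{i+1}\ge b_i^2$ except possibly at the last step, and the last term is at least $1/\eta$. In particular $\sum_i1/b_i\le\eps$, and both error bounds follow. A positive element costs $O(\sum_i\log b_i)=O(\log(1/\eps)+\log(1/\eta))$. Any other element reaches round $i+1$ with probability at most $1/b_i$, so its expected cost is $O(\log b_1+\sum_i\sqrt{b_i}/b_i)=O(\log(1/\eps))$.
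\end{proof}

\begin{lemma}\label{lem:findall}
There is a procedure \FindAll\ that returns exactly the positive elements with probability at least $0.99$, using $O(N\log(P+2))$ expected queries and $O(\log^*N)$ rounds.
\end{lemma}
\begin{proof}
Let $\eta=10^{-3}/N$. Run $\Sieve(10^{-3},\eta)$ and let $\hat P$ be the number of elements kept. Then run $\Sieve(10^{-3}/(\hat P+1),\eta)$ on all $N$ elements and return the result. By Markov's inequality, $\hat P\ge P/2$ with probability at least $0.998$, and in that case the second run errs with probability at most $0.003$. The cost bound follows from $\E\hat P\le P+1$, Jensen's inequality and Lemma~\ref{lem:basic}(b).
\end{proof}

The following worst-case bound is known \cite{CMM20}. We include a short proof.

\begin{lemma}\label{lem:wc}
For $1\le k\le N$, the top $k$ of $N$ elements in the order $\succ$ can be found with probability at least $0.9$, always using $O(N\log2k)$ queries and $O(\log^*N)$ rounds.
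\end{lemma}
\begin{proof}
Without noise, the element of a given rank can be found with probability $0.999$ in $O(1)$ rounds of $O(N)$ comparisons \cite{Rei85}. One more round gives the top $k$. Replacing each comparison by a test with error $1/(CN)$ yields a procedure with success probability $0.99$, $O(N\log2N)$ queries and $O(1)$ rounds. This suffices if $k\ge N^{1/4}$ or $N$ is bounded.

Otherwise use this procedure to find the largest element $p$ of $\lceil\sqrt N\rceil$ random elements. With probability at least $0.98$ we get $k\le\rk(p)\le10\sqrt N$. Run $\Sieve(1/(100k),1/N)$ for the property $x\succeq p$, and apply the first procedure to the elements kept. If $\rk(p)$ is in the above range, these two steps succeed with probability at least $0.98$ and have expected cost $O(N\log2k)$. Abort after $CN\log2k$ queries.
\end{proof}

A \emph{trial} is a procedure that proposes a set of $k$ elements. An aborted trial proposes an arbitrary set.

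\begin{lemma}\label{lem:repeat}
One can run trials in sequence, check each proposal, and output the first one accepted, so that on every input a wrong set is output with probability at most $\delta$. Suppose that on some input each trial is correct with probability at least $1/2$, whatever happened before. Then trial $i$ is reached with probability at most $(3/5)^{i-1}$, and the checks use $O(n\log(1/\delta))$ queries and $O(\log^*n)$ rounds in expectation.
\end{lemma}
\begin{proof}
To check the $i$th proposal $U$, let $\eps=\delta2^{-i}$. Find a candidate $p$ for the minimum of $U$ by Lemma~\ref{lem:wc} with the order reversed. Call $x$ positive if $x\in U$ has smaller value than $p$, or $x\notin U$ has larger value than $p$. Accept if $\Sieve(\eps,1/(100n))$ discards all elements within $Cn\log(1/\eps)$ queries.

If $U$ is wrong, there is a positive element whatever $p$ is, so $U$ is accepted with probability at most $\eps$. If $U$ is correct and $p$ is its minimum, no element is positive. By Lemma~\ref{lem:sieve} and Markov's inequality, a correct $U$ is therefore accepted with probability at least $4/5$. The claims follow by summing over $i$.
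\end{proof}

It remains to design a trial with success probability $1/2$ that uses $O(n\log2M+k\log(\mu+1))$ queries and $O(\log^*n)$ rounds in expectation. If $k$ is bounded, Lemma~\ref{lem:wc} is such a trial, so assume that $k$ is large. A single small sample will either show that $M$ is polynomial in $k$, in which case the worst-case cost is affordable, or give a good enough estimate of $s$. Put
\[
f=k^{-2/3},\qquad \Delta=k^{9/10},\qquad h=\lfloor5fk/4\rfloor .
\]

\begin{algo}{\textbf{ComparisonTrial}$(X,k)$}
\textbf{input:} set $X$, integer $k$\quad \textbf{output:} $k$ elements\quad \textbf{error probability:} $1/2$
\begin{enumerate}
\item Sample each element with probability $f$. Find the top $h$ of the sample in the order $\succ$ with error $1/k$, using Lemmas \ref{lem:wc} and \ref{lem:repeat}. Test all ordered pairs of them with error $k^{-2}$ to obtain their order $y_1\succ\dots\succ y_h$ and their ties. Abort if the sample is too small or the answers are inconsistent.
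\item Let $p=y_{\lceil fk/2\rceil}$. Let $i$ be the last index such that $y_i$ has the value of $p$, and let $\hat s=i/f-k$.
\item If $\hat s<2\Delta$, return the result of Lemma~\ref{lem:wc} on $X$.
\item Otherwise compute
\begin{itemize}
\item $X_>$ by \FindAll\ on $X$, for the property of having larger value than $p$;
\item $Y$ by $\Sieve(\hat s/(1000k),\,k/n)$ on $X$, for the property $x\succeq y_i$;
\item $Y_<$ by \FindAll\ on $Y$, for the property of having smaller value than $p$.
\end{itemize}
Return $X_>$ together with $k-|X_>|$ elements of $Y\setminus(X_>\cup Y_<)$, or abort if this is impossible.
\end{enumerate}
Steps 3 and 4 are aborted after $Cn\log k$ queries.\smallskip
\end{algo}

\begin{proof}[Proof of Theorem \ref{thm:cu}]
Every step takes $O(\log^*n)$ expected rounds. Step 1 makes $O(fn\log k+h^2\log k)=O(n)$ expected queries.

Let $\mathcal E$ be the event that Step 1 completes without error and $|\rk(y_j)-j/f|\le\Delta$ for all $j\le h$. A violation of this inequality requires a binomial variable of mean at most $2k^{1/3}$ to deviate from its mean by $f\Delta/2=k^{7/30}/2$. That has probability $\exp(-\Omega(k^{2/15}))$. So $\mathcal E$ fails with probability $O(1/k)$, and by the cutoff this case adds $O(n)$ to the expected cost.

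Assume $\mathcal E$. Then $k/4\le\rk(p)<k$, so $p$ is high or tied. If $i=h$, then $\hat s\ge k/5\ge2\Delta$. If $i<h$ and $p$ is tied, then $y_{i+1}$ is low, and hence
\begin{equation}\label{eq:slack}
s+1\le\rk(y_{i+1})-k\le\hat s+2\Delta .
\end{equation}

\noindent\textbf{Case $\hat s<2\Delta$.} If $p$ is high, then $M\ge\lambda\ge k/4$. If $p$ is tied, then \eqref{eq:slack} gives $M\ge k/(s+1)\ge k^{1/10}/4$. In both cases Step 3 costs $O(n\log2M)$, and it succeeds with probability at least $0.9$.

\smallskip\noindent\textbf{Case $\hat s\ge2\Delta$.} Now $k+\hat s/2\le\rk(y_i)\le2k$, so $p$ and $y_i$ are tied. Also $k/\hat s\le5M$: this is clear if $i=h$, and follows from \eqref{eq:slack} otherwise. We have $\E|Y|\le2k+n\cdot k/n=3k$. The three calls in Step 4 thus have expected costs
\[
O(n\log(\lambda+2)),\qquad O(n\log2M+k\log(n/k)),\qquad O(k\log(\mu+2)).
\]
Their sum is $O(n\log2M+k\log(\mu+1))$. This is $O(n\log k)$, so the cutoff is reached with probability at most $0.01$.

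In expectation \Sieve\ discards at most $\hat s/500$ positive elements. With probability at least $0.99$ it discards at most $\hat s/2$, and then $Y$ contains at least $k$ elements that are high or tied. If both calls to \FindAll\ succeed as well, the output is correct.

The trial therefore has the required properties, and Lemma~\ref{lem:repeat} gives the theorem.
\end{proof}

\subsection{Lower Bound (comparison model) -- Proof of Theorem \ref{thm:cl}}\label{sec:lb}

Fix $V$ and a $\delta$-correct algorithm of cost $Q<\infty$ on $V$. For comparisons we use only symmetric noise. Lemmas \ref{lem:delta} and \ref{lem:mu} are proved for both models.

\begin{lemma}\label{lem:delta}
In both models, $Q=\Omega(n\log(1/\delta))$.
\end{lemma}
\begin{proof}
This is the usual change of measure. Fix a permutation $I$ of $V$, and obtain $I_y$ by raising the value of $y$ to $v_1+1$. In the value model let every lie be $v_1+1$, except that on $I_y$ a lie about $y$ gives its old value. In either model, a query involving $y$ contributes at most $d(\frac13\|\frac23)=\frac13$ to the relative entropy between the runs on $I$ and $I_y$. Other queries contribute nothing.

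Let $p_y$ and $p_y'$ be the probabilities that the algorithm halts and omits $y$ on $I$ and on $I_y$. The $p_y$ have average at least $1/2$, and $p'_y\le\delta$. Each query involves at most two elements, so by convexity
\[
\frac{2Q}3\ge\sum_y d(p_y\|p'_y)\ge n\,d(\tfrac12\|\delta)=\frac n2\log\frac1{4\delta(1-\delta)}=\Omega\Big(n\log\frac1\delta\Big).\qedhere
\]
\end{proof}

From now on, $\A$ denotes the algorithm stopped after $T=10Q$ queries. By Markov's inequality, $\A$ succeeds with probability more than $1/2$ on every permutation of $V$. The remaining arguments use only this fact and $Q=\Omega(n)$.

\paragraph{The Hiding Game.} Create one \emph{slot} for each of the $n$ members of $V$, and call that member the \emph{nominal value} of the slot. A \emph{nest} consists of disjoint sets of slots $G_1,\dots,G_B$ (the \emph{groups}) and $F$, and of integers $1\le m_b<|G_b|$. The nominal values of $F$ are the \emph{guests}. The \emph{actual values} of the slots are drawn as follows.
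\begin{enumerate}
\item Put the guests in an urn, together with $m_b$ fixed nominal values from each group $G_b$.
\item In each $G_b$, \emph{mark} $m_b$ uniformly random slots. Deal the remaining nominal values of $G_b$, in random order, to its unmarked slots.
\item Deal the contents of the urn, in random order, to $F$ and the marked slots.
\end{enumerate}
There may be several disjoint nests, drawn independently. All other slots keep their nominal values. The actual values form a permutation of $V$.

The slots of the groups start \emph{closed}, and all others start \emph{open}. A player sees the actual value of each open slot and whether it is marked. The player may open any slot, or may \emph{probe} a closed slot. A probe opens a marked slot with probability $2/3$ and has no effect on an unmarked one.

\begin{lemma}\label{lem:game}
Fix a nest and $z,t>0$. Let $K=|F|$, $m=\sum_bm_b$, $\rho=\min_b m_b/|G_b|$, and
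\[
u=\frac{z\rho\,3^{-t}}2,\qquad g=\frac{uK}{2(K+m)} .
\]
Suppose the player ends by naming a set $Z$ of closed slots of this nest, each probed at most $t$ times. Then
\[
\Pr\big(|Z|\ge z\text{ and $Z$ holds fewer than $g$ guests}\big)\le e^{-u/4}\prod_b\big(e\sqrt{m_b}\big)+e^{-g/4}.
\]
\end{lemma}
\begin{proof}
Shuffle the urn and the remaining values of each group in advance. Whenever a slot opens, give it the next item of the appropriate list. At the end deal the rest, serving $Z$ last. This does not change the distribution of the game. The lists and the other nests are independent of the marks, so we may regard them as part of the player's randomness.

Consider a variant in which each slot of $G_b$ is marked independently with probability $\rho_b=m_b/|G_b|$. If a list runs out, the player stops with $Z=\emptyset$. Given the player's view, the marks of the closed slots are independent. A closed slot probed $j\le t$ times is marked with probability
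\[
\frac{\rho_b3^{-j}}{1-\rho_b+\rho_b3^{-j}}\ge\rho\,3^{-t}.
\]
By the Chernoff bound, the event that $|Z|\ge z$ and $Z$ has fewer than $u$ marked slots has probability at most $e^{-u/4}$ in the variant.

The real game is the variant conditioned on each $G_b$ having exactly $m_b$ marks. The function $\phi(x)=x^xe^{-x}/x!$ is decreasing on the integers, so this condition on $G_b$ has probability
\[
\frac{\phi(m_b)\,\phi(|G_b|-m_b)}{\phi(|G_b|)}\ge\phi(m_b)\ge\frac1{e\sqrt{m_b}}.
\]
This accounts for the first term.

If $Z$ has at least $u$ marked slots, it receives the last $\lceil u\rceil$ items of the urn. The number of guests among those items is hypergeometric with mean at least $2g$, so it is below $g$ with probability at most $e^{-g/4}$.
\end{proof}

\paragraph{Simulating the queries.} The player matches the elements of $X$ with the slots by a uniformly random bijection and runs $\A$.

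For \emph{value queries} we require that all slots of a group have the same nominal value. The player probes the queried slot if it is closed. The answer is the actual value if the slot is now open, and the nominal value otherwise. This is a legal adversary, and unmarked slots of the groups never open.

For \emph{comparisons} we partition the distinct values of $V$ into intervals, called \emph{buckets}, such that the nominal values of each group lie in one bucket. The \emph{apparent bucket} of a slot is the bucket of its actual value if it is open, and of its nominal value if it is closed. A query on $x,y$ is handled as follows.
\begin{itemize}
\item If $x$ and $y$ have the same apparent bucket, and this bucket has several values, we speak of a \emph{clash}. The player opens both slots and gives the true answer with probability $2/3$.
\item Otherwise the apparent buckets determine an answer $\alpha$, which is true unless $x$ or $y$ is closed and marked. The player probes those of $x,y$ that are closed. If no probe opens a slot, the player answers $\alpha$ with probability $2/3$ and its negation otherwise. If some probe opens a slot, the player makes sure that both are open and gives the true answer with a probability $\gamma$ defined next.
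\end{itemize}
In the last case the player knows the truth and both marks. So the player knows the probability $\beta\in\{1/3,1/9\}$ that no probe would have opened a slot, and the probability $\theta\in\{1/3,2/3\}$ that the answer would then have been true. Define $\gamma\in[2/3,5/6]$ by $\beta\theta+(1-\beta)\gamma=2/3$.

Given the actual values, the marks and the past, every answer is true with probability exactly $2/3$. Thus $\A$ faces symmetric noise. Apart from clashes, at most $m$ unmarked slots get opened, one for each marked slot.

\paragraph{Choosing the guests.} Suppose $M\ge4$. If $\lambda\ge M/2$, let $F_0$ be the set of nominally high slots and let $\sigma=0$. Otherwise let $F_0$ be the set of nominally tied slots and let $\sigma=s$; in this case $s\le\kappa/2$, so $\kappa\le k+s$ gives $\kappa\le2k$. In both cases
\begin{equation}\label{eq:F}
(\sigma+1)M/2\le|F_0|\le2k,
\end{equation}
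and a correct output omits at most $\sigma$ guests taken from $F_0$.

\begin{lemma}\label{lem:M}
In the comparison model, $Q=\Omega(n\log M)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:delta} we may assume that $M$, and hence $n$, is large. Let $t=\lfloor(\log M)/10\rfloor$ and $D=16\cdot4^t\le16n^{1/5}$. Suppose for a contradiction that $T\le tn/20$.

Form buckets greedily, so that each is a single value or has total multiplicity at most $n/D$. Two consecutive buckets have total multiplicity above $n/D$, so there are at most $2D+1$ buckets. Let $F$ consist of $\lceil|F_0|/100\rceil$ slots of $F_0$. The slots of a bucket that lie outside $F$ form a group if there are at least $100$ of them, and we set $m_b=\lfloor|G_b|/100\rfloor$. Then $\rho\ge1/200$, $m\le n/100$, and at most $n/50$ slots start open.

We first bound the clashes. Call two slots \emph{near} if some bucket with several values contains the nominal or the actual value of each of them. Every slot is near at most $4n/D$ others. If more than $n/10$ slots take part in clashes, then the compared pairs include a forest of $\lceil n/20\rceil$ near pairs.

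Fix the actual values of the slots and the randomness of $\A$, but not the bijection. There are at most $2^T$ answer sequences, and each determines at most $T$ pairs of elements. So at most $4^T$ forests on $X$ can arise. For a fixed forest with $\lceil n/20\rceil$ edges, reveal the slots of its at most $n/2$ non-isolated vertices, parents before children. Each edge is near with conditional probability at most $8/D$. Hence more than $n/10$ slots take part in clashes with probability at most
\[
4^T(8/D)^{n/20}\le2^{-n/20}.
\]

Let $Z$ be the set of closed slots that $\A$ omits and that were probed at most $t$ times. At most $2T/t\le n/10$ slots were probed more often. Outside the event just bounded,
\[
|Z|\ge\frac n2-\frac n{50}-2m-\frac n{10}-\frac n{10}\ge\frac n4 .
\]
Apply Lemma~\ref{lem:game} with $z=n/4$. Since $3^{-t}\ge M^{-1/6}$, we have $u=\Omega(nM^{-1/6})=\Omega(n^{5/6})$, while the product is $\exp(O(n^{1/5}\log n))$. By \eqref{eq:F}, $g=\Omega(KM^{-1/6})=\Omega((\sigma+1)M^{5/6})$. So, with probability tending to $1$ as $M$ grows, $\A$ omits more than $\sigma$ guests. This is a contradiction.
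\end{proof}

The next lemma uses the game in the other direction, hiding low elements among those selected.

\begin{lemma}\label{lem:mu}
In both models, if $\lambda\le k/2$ then $Q=\Omega(k\log(\mu+1))$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:delta} we may assume $k\log(\mu+1)\ge Cn$. Then $\mu$ is large and $k\ge n/\log(\mu+1)\ge\mu/\log(\mu+1)$. Take one group, consisting of the nominally tied slots, with $m=\min\{\mu,\lfloor k/20\rfloor\}=\Omega(\mu/\log\mu)$ marks. Let $F$ consist of $m$ nominally low slots. Every value is its own bucket, so there are no clashes.

Let $t=(\log\mu)/4$ and suppose $T\le tk/20$. Let $Z$ be the set of closed slots that $\A$ selects and that were probed at most $t$ times. A correct output contains at least $k/2$ tied elements. At most $m$ of them came from the urn, at most $m$ of the others were opened, and at most $k/10$ were probed more than $t$ times. So on a correct run $|Z|\ge k/4$ and $Z$ holds no guest.

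In Lemma~\ref{lem:game} with $z=k/4$ we have $\rho\ge m/n$ and $3^{-t}\ge\mu^{-2/5}$. Hence $u=\Omega(\mu^{3/5}/\log^2\mu)$ and $g=u/4$, and the product is at most $e\sqrt\mu$. The success probability tends to $0$ as $\mu$ grows, a contradiction.
\end{proof}

\paragraph{Wrapping-up.} If $\lambda>k/2$, then $k\log(\mu+1)\le n\log2k\le n\log4M$ by Lemma~\ref{lem:basic}(b). So Lemmas \ref{lem:delta}, \ref{lem:M} and \ref{lem:mu} together prove Theorem~\ref{thm:cl}.\qed

\section{The Instance Complexity in the Value Model}\label{sec:val}

\begin{theorem}\label{thm:vu}{\bf (Non-oblivious Algorithm for \Topk)}
For every $V$ there is a $\delta$-correct algorithm for \Topk\ in the noisy value model whose cost on $V$ is $O(n\log(1/\delta)+\Phi+k\log(\mu+1))$.
\end{theorem}

\begin{theorem}\label{thm:vl}{\bf (Lower Bound for Every Instance)}
For every $V$, every $\delta$-correct algorithm for \Topk\ in the noisy value model has cost $\Omega(n\log(1/\delta)+\Phi+k\log(\mu+1))$ on $V$.
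\end{theorem}

\begin{corollary}\label{cor:thr}{\bf (Instance Complexity of \Thr)}
Let $k_v$ members of $V$ be at least $v$, and let $\bar k=\min\{k_v,n-k_v\}\ge1$. The instance complexity of \Thr\ on $V$ is
\[
\Theta\Big(n\log\frac1\delta+\sum_w n_w\log\min\{n_w,\bar k\}+\bar k\log\bar k\Big).
\]
Moreover, there is an oblivious $\delta$-correct algorithm that uses $O(n\log(\bar k/\delta))$ queries and $O(\log^*n)$ rounds in expectation.
\end{corollary}

The last statement removes a factor $\log\log k_v$ from the round bound of \cite{CMM20}. By \cite[Theorem 3.2]{CMM20}, no oblivious algorithm attains the first bound on all instances.

\subsection{Upper Bound (value model) -- Proof of Theorem \ref{thm:vu}}

Let $\Psi=n+\Phi+k\log(\mu+1)$. We design a trial that makes $O(\Psi)$ queries and succeeds with probability $1/2$ on the permutations of $V$.

Each element holds a \emph{claim}, which is the current estimate of its value. Put $n_w=0$ for $w\notin V$. A value $w$ that occurs in $V$ or as a claim is an \emph{$S$-seed} if
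\[
w\ge v_k,\qquad\text{or}\qquad n_w>S,\qquad\text{or}\qquad\text{more than $n_w$ elements claim $w$.}
\]
Let $S_0$ be a large constant integer, let $S_j=S_{j-1}^3$, and let $J\ge1$ be the least index with $S_J\ge M$. Note that $\log S_J=O(\log2M)$.

\begin{algo}{\textbf{ValueTrial}$(X,k,V)$}
\textbf{input:} set $X$, integer $k$, multiset $V$\quad \textbf{output:} $k$ elements\\
\textbf{error probability:} $1/2$ on the permutations of $V$
\begin{enumerate}
\item Test every element with error $S_0^{-20}$. The result is its claim.
\item For $j=1,\dots,J$ run the following \emph{stage}, with $S=S_j$.
\begin{itemize}
\item Put all current $S$-seeds in a queue. Also \emph{sample} each distinct value of $V$ independently with probability $1/S$, and put the sampled values in the queue.
\item While the queue contains a value $w$ not yet inspected in this stage, \emph{inspect} it: test, with error $S^{-20}$, each element that claimed $w$ at the start of the stage. The result becomes the claim of that element and is added to the queue.
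\end{itemize}
\item Let $Y$ be the set of elements whose claim is at least $v_k$. If $|Y|<2k$, add arbitrary elements until $|Y|=2k$. Return the result of Theorem~\ref{thm:cu} on $Y$, with error $1/10$.
\end{enumerate}
The trial is aborted after $C\Psi$ queries.\smallskip
\end{algo}

Assume that the input is a permutation of $V$, and ignore the cutoff for now. The \emph{error graph} is a directed multigraph on the values that occur in $V$ or as claims. Each element with a wrong claim contributes an edge from its value to its claim. The number of elements claiming $w$ is $n_w+\deg^{\rm in}(w)-\deg^{\rm out}(w)$.

A weakly connected component is \emph{$S$-quiet} if it has at most $S^2$ vertices and no $S$-seed. In such a component $\deg^{\rm in}\le\deg^{\rm out}$ at every vertex. Equality must then hold everywhere, so the component is strongly connected. At most $S^3$ elements have their claim in it.

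An element is \emph{$S$-loud} if its claim is wrong and its edge is not in an $S$-quiet component. In particular, an element with a wrong claim is loud whenever its value or its claim is at least $v_k$.

An element is tested at most once in a stage. Draw the coins of this test in advance, and call the element \emph{unlucky} if the test would be unsound. This has probability at most $S^{-20}$. If the head of a lucky element's edge is inspected, then the edge disappears and its tail is inspected too.

\begin{lemma}\label{lem:stage}
Fix arbitrary claims at the start of a stage with parameter $S$. After the stage,
\begin{enumerate}
\item[(a)] each element that was $S$-loud, and each high or tied element, has a wrong claim with probability at most $S^{-17}$;
\item[(b)] the expected number of $S$-loud elements is at most $nS^{-16}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $x$ be loud, with claim $w$, and let $D$ be the set of vertices reachable from $w$. Suppose $D$ has no seed. No edge leaves $D$, and $\deg^{\rm in}\le\deg^{\rm out}$ on $D$, so no edge enters $D$ either. Thus $D$ is the component containing the edge of $x$. As $x$ is loud, $|D|>S^2$.

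Run a breadth-first search from $w$, stopping when it has $S^2$ vertices or has exhausted $D$. By the previous paragraph, the search tree contains a seed or has $S^2$ vertices that are not seeds. Vertices that are not seeds occur in $V$. So, except with probability $(1-1/S)^{S^2}\le e^{-S}$, some vertex of the tree starts in the queue. Except with probability $S^2\cdot S^{-20}$, the element $x$ and the elements of all tree edges are lucky. When both events hold, inspection travels back along the tree to $w$, and $x$ is corrected. The failure probability is at most $e^{-S}+S^{-18}\le S^{-17}$.

A high or tied element is either loud or starts with the right claim. In the second case it ends with a wrong claim only if it is unlucky.

(b) All new edges belong to unlucky elements. Call a quiet component \emph{spoiled} if it contains the value or the final claim of an unlucky element. No new edge meets an unspoiled quiet component. If none of its vertices is inspected, it is still a quiet component after the stage. If one is inspected, then by strong connectivity all are, and all its edges disappear.

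So an element that is loud after the stage is unlucky, or was loud and is still wrong, or had its edge in a spoiled component. Each unlucky element spoils at most two components. The expected number of loud elements is therefore at most
\[
nS^{-20}+nS^{-17}+2nS^{-20}\cdot S^3\le nS^{-16}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cost}
Steps 1 and 2 make $O(\Psi)$ expected queries.
\end{lemma}
\begin{proof}
Consider stage $j$, and write $R=S_{j-1}$ and $S=R^3$. Let $L$ be the number of $R$-loud elements at its start. Then $\E L\le nR^{-16}$, by Lemma~\ref{lem:stage}(b) if $j>1$ and by Step 1 if $j=1$. Let $P_j$ be the number of elements whose value $w$ satisfies $w\ge v_k$ or $n_w>S$. At the start of the stage, each element is of one of four kinds.
\begin{enumerate}
\item It is $R$-loud. There are $L$ such elements.
\item It has a right claim $w$, with $w\ge v_k$ or $n_w>S$. There are at most $P_j$ such elements.
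\item It has a right claim $w$, with $n_w\le S$, and $w$ is an endpoint of the edge of an $R$-loud element. There are at most $2LS$ such elements.
\item Its claim lies in an $R$-quiet component, or is an isolated vertex that is not an $S$-seed.
\end{enumerate}
A component as in the fourth case has no $S$-seed, has at most $R^2$ vertices, and holds at most $S$ claims. A lucky element whose claim is outside the component has its value outside as well. So the first vertex of the component to be inspected was either sampled or returned by the test of an unlucky element. The expected number of tested elements of the fourth kind is thus at most $nR^2/S+nS^{-20}\cdot S$.

In total, stage $j$ tests $P_j+O(n/S_{j-1})$ elements in expectation, at $O(\log S_j)$ queries each. The second terms contribute $O(n)$ over all stages. Since $\log S_j$ grows geometrically,
\[
\sum_jP_j\log S_j=O\Big((\lambda+\kappa)\log S_J+\sum_wn_w\log\min\{n_w,S_J\}\Big)=O(\Psi),
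\]
where the last step uses Lemma~\ref{lem:basic}(d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vu}]
Apply Lemma~\ref{lem:stage} to the last stage, together with Markov's inequality. Except with probability
\[
\lambda S_J^{-17}+\frac{2\kappa}{s+1}S_J^{-17}+MS_J^{-16}\le0.01,
\]
the set $Y$ contains all high elements, misses at most $s/2$ tied elements, and has size at most $\max\{2k,\ \lambda+\kappa+n/M\}$. In that case a correct output for $Y$ is correct for $X$, and the parameters of the instance $Y$ satisfy $s'\ge s/2$, $M'\le2M$ and $\mu'\le\mu$. By Theorem~\ref{thm:cu} and Lemma~\ref{lem:basic}(d), Step 3 then has expected cost $O(|Y|\log2M+k\log(\mu+1))=O(\Psi)$. With Lemma~\ref{lem:cost} and Markov's inequality, the trial succeeds with probability at least $1/2$ despite the cutoff.

Now use Lemma~\ref{lem:repeat}, with \textbf{ValueTrial} for the first $\lceil2\log n\rceil$ trials and Lemma~\ref{lem:wc} for all later ones. The later trials ensure termination on every input, so the algorithm is $\delta$-correct. On a permutation of $V$ they are reached with probability at most $1/n$, and they add $O(\log n)$ to the expected cost.
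\end{proof}

\subsection{Lower Bound (value model) -- Proof of Theorem \ref{thm:vl}}

We keep the notation $Q$, $T$, $\A$, $F_0$ and $\sigma$ of Section~\ref{sec:lb}. A value $w$ has \emph{scale} $j$ if
\[
2^j\le\log\min\{n_w,M\}<2^{j+1}.
\]
The algorithm can decide adaptively which scale to neglect, so we hide guests at all scales at once.

\begin{lemma}\label{lem:scales}
Let $j_0$ be a sufficiently large constant. For each $j$ in a set $\mathcal J$ of integers at least $j_0$, let $W_j$ be a set of values of scale $j$, none of them a nominal value of $F_0$, with total multiplicity $N_j\ge k/2$. Suppose every correct output omits at least $N_j/4$ elements with value in $W_j$. Then $Q=\Omega(\sum_{j\in\mathcal J}2^jN_j)$.
\end{lemma}
\begin{proof}
Build one nest for each $j\in\mathcal J$. For each $w\in W_j$, the slots of nominal value $w$ form a group with $\lfloor n_w/100\rfloor$ marks. The guests come from $K_j=\lfloor2^{-j}|F_0|\rfloor$ slots of $F_0$, chosen disjointly for different $j$. By \eqref{eq:F}, $K_j\le N_j$. Let $t_j=2^j/8$, and let $Z_j$ be the set of closed slots of nest $j$ that $\A$ omits and that were probed at most $t_j$ times.

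Write $R=2^{2^j}$. Then $R\le M$, $R\le n_w$ for $w\in W_j$, and $3^{-t_j}\ge R^{-1/5}$. In Lemma~\ref{lem:game} with $z=N_j/8$ we have
\[
u=\Omega(N_jR^{-1/5}),\qquad g=\Omega(K_jR^{-1/5})=\Omega\big((\sigma+1)R^{4/5}/\log R\big).
\]
The logarithm of the product is $\sum_{w\in W_j}O(\log n_w)=O(N_j(\log R)/R)$. So $g>\sigma$, and the lemma bounds the exceptional probability by $2\exp(-\Omega(R^{4/5}/\log R))$. These bounds sum to less than $1/10$. Hence, with probability at least $9/10$, every $Z_j$ of size at least $N_j/8$ holds more than $\sigma$ guests.

Suppose $T\le\sum_jN_jt_j/10$. In every run, some nest $j$ receives at most $N_jt_j/10$ probes, so at most $N_j/10$ of its slots are probed more than $t_j$ times. If the run is correct, it omits at least $N_j/4$ elements with value in $W_j$. At most $N_j/100$ of them came from the urn. The others sit in unmarked slots of the groups of nest $j$, which stay closed. So $|Z_j|\ge N_j(\frac14-\frac1{100}-\frac1{10})\ge N_j/8$, although $Z_j$ holds at most $\sigma$ guests. Thus $\A$ succeeds with probability at most $1/10$, a contradiction.
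\end{proof}

The next lemma supplies the term missing from the entropy conjecture. Two elements that impersonate each other leave all counts unchanged.

\begin{lemma}\label{lem:swap}
In the value model, if $\lambda>k/2$ and $\mu\ge n/4$, then $Q=\Omega(k\log k)$.
\end{lemma}
\begin{proof}
We may assume that $k$ is large. Fix a permutation of $V$ and $h=\lceil k/2\rceil$ disjoint pairs, each consisting of a high and a low element. Swap the values of each pair independently with probability $1/2$. When the coin of a query is not good, the adversary reports the value held before the swap.

Let $t=(\log h)/2$ and suppose $T\le th/10$. Call a pair \emph{undecided} if it received at most $t$ queries and all answers were the original values. With probability $1-o(1)$, at least $0.4h$ pairs are not swapped, and then at least $0.3h$ are undecided. Given all answers, the pairs are independent, and an undecided pair is swapped with probability between $3^{-t}/2$ and $1/2$. An output can be correct for only one of the two states of a pair. So $\A$ succeeds with probability at most $o(1)+(1-3^{-t}/2)^{0.3h}$. This is $o(1)$ because $3^{-t}\ge h^{-4/5}$, a contradiction.
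\end{proof}

\paragraph{Wrapping-up.} Lemma~\ref{lem:delta} gives the term $n\log(1/\delta)$. For the other two terms we follow the cases of Lemma~\ref{lem:basic}(c).

Suppose $\mu<n/4$. If $M$ is large, then $\lambda\ge M/2$, so $F_0$ consists of the nominally high slots. The value $v_k$ has a scale $j$ with $2^j=\Omega(\log M)$, its multiplicity is $\kappa>n/4\ge k/2$, and a correct output omits $s>\kappa/4$ tied elements. Lemma~\ref{lem:scales} with $W_j=\{v_k\}$ gives $Q=\Omega(n\log2M)$, a bound that also holds when $M$ is bounded. It covers $\Phi\le n\log M$. If $\lambda>k/2$ it also covers $k\log(\mu+1)\le n\log4M$, and otherwise Lemma~\ref{lem:mu} covers that term.

Suppose $\mu\ge n/4$. Lemmas \ref{lem:mu}, \ref{lem:swap} and \ref{lem:basic}(b) give $Q=\Omega(k\log(\mu+1))$, and hence $Q=\Omega(k\log M)$. If $M$ is bounded, then $\Phi=O(n)$. Otherwise let $W_j$ consist of all values of scale $j$ that are not nominal values of $F_0$, and let $\mathcal J=\{j\ge j_0:N_j\ge2k\}$. By Lemma~\ref{lem:scales}, the sets $W_j$ with $j\in\mathcal J$ contribute $O(Q)$ to $\Phi$. The rest of $\Phi$ has three parts. Values with $\log\min\{n_w,M\}<2^{j_0}$ contribute $O(n)$. The values of $F_0$ contribute at most $2k\log M$. The remaining scales have $N_j<2k$ and contribute at most $\sum_{j:\,2^j\le\log M}2k\cdot2^{j+1}\le8k\log M$. So $\Phi=O(Q)$, and Theorem~\ref{thm:vl} follows.\qed

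\subsection{The \textsc{Threshold}-$v$ Problem -- Proof of Corollary \ref{cor:thr}}

By symmetry assume $k_v=\bar k$, and put $k=\bar k$. On the permutations of $V$ the problem coincides with \Topk, with $s=0$, $M=k$ and $\mu=n-k\ge k$. By Lemma~\ref{lem:basic}(b), $k\log(\mu+1)$ lies between $k\log k$ and $k\log k+n$. The proof of Lemma~\ref{lem:delta} applies when summed over the at least $n/2$ low elements, each of which has $p_y\ge2/3$. The rest of the proof of Theorem~\ref{thm:vl} uses only permutations of $V$. This gives the lower bound.

For the upper bound, change the check of Lemma~\ref{lem:repeat}: an element is positive if the proposal puts it on the wrong side of $v$. Use \textbf{ValueTrial} as before, and let the late trials test every element with error $1/(10n)$.

For the oblivious algorithm, use the same check with the following trial. Test every element with error $1/10$, and run \FindAll\ for the side of $v$ that appears to be smaller. If $\bar k>n/4$, either side costs $O(n\log2\bar k)$. If $\bar k\le n/4$, the larger side is chosen with probability $e^{-\Omega(n)}$, so the expected cost is again $O(n\log2\bar k)$.\qed

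\section{Few Value Queries Require Many Rounds}\label{sec:rounds}

Our value algorithm follows chains of lies one step at a time. Some sequential work of this kind is unavoidable.

\begin{theorem}\label{thm:rounds}{\bf (Lower Bound on Rounds for \Rankk)}
Let $V$ consist of $n$ distinct values and let $q,r\ge1$. Suppose an algorithm in the noisy value model solves \Topk\ on all permutations of $V$ with probability at least $2/3$, using at most $qn$ queries and $r$ rounds in expectation. Then $qr=\Omega(\log k)$.
\end{theorem}

In particular, for $k\le n/\log n$, every algorithm with $O(n+k\log n)$ queries needs $\Omega(\log k)$ rounds.

\begin{proof}
After increasing $q$ and $r$ by a constant factor and truncating, we may assume that $r$ is an integer, that both bounds always hold, and that the success probability exceeds $1/2$. Suppose that $k$ is large and $qr\le(\log k)/128$. Put $h=\lfloor k^{1/4}\rfloor$ and $\ell=r+1$.

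\paragraph{The input.} Fix a permutation of $V$, whose values we call nominal, and distinct elements $y_{1,0},\dots,y_{h,0}$ among its top $k$. For $1\le i\le h$ and $1\le j\le\ell$, place a \emph{token} $(i,j)$ on an element $y_{i,j}$ chosen independently and uniformly from the $N=n-k$ nominally low elements. With probability $1-O((h\ell)^2/N)=1-o(1)$ these elements are distinct. In that case give $y_{i,j}$ the nominal value of $y_{i,j+1}$, with the second index taken modulo $\ell+1$. This is a permutation of $V$. Its correct output contains every $y_{i,\ell}$ and no other nominally low element. We may therefore assume that the algorithm selects at most $h$ nominally low elements.

\paragraph{The adversary.} The elements $y_{i,0}$ are \emph{announced} at the start. A query \emph{hits} each unannounced token on the queried element independently with probability $2/3$. The answer is the true value if the query hits or the element was announced before this round, and the nominal value otherwise. After round $a\le r$ we announce $y_{i,a}$ for every $i$. We also announce all hits, and all tokens of every cycle that was hit.

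When the $y_{i,j}$ are distinct, this is a legal adversary and the announcements determine its answers. We may thus regard the algorithm as a strategy that sees the announcements, extended arbitrarily, within the same bounds, to the case where tokens coincide. We treat the output as round $r+1$, which hits with certainty every token on a selected element.

\paragraph{Some cycle is never hit.} Let $\pi_a$ be the average, over the $N$ elements, of the probability that a token placed there escapes the queries of rounds $1,\dots,a$. So $\pi_0=1$, and $\pi_a$ is known once the queries of round $a$ are chosen. By convexity,
\[
\pi_{r+1}\ge\frac{N-h}N\,3^{-qn/(N-h)}\ge\frac12\,3^{-4q}=:\pi .
\]
Given the announcements before round $a$, the unannounced tokens are independent. The location of each has probability proportional to the chance of escaping the earlier rounds there. Each therefore escapes round $a$ independently with probability $\pi_a/\pi_{a-1}$.

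We can thus generate the process as follows. Give each token an independent uniform number $\xi\in[0,1]$, let an unannounced token be hit in round $a$ exactly when $\xi>\pi_a$, and draw locations from their conditional distribution when they are announced. A cycle whose $\ell$ tokens all have $\xi\le\pi$ is never hit. Its last token is then still unannounced after round $r$, and $y_{i,\ell}$ is not selected. Since $\pi^\ell\ge2^{-16qr}\ge k^{-1/8}$, such a cycle exists with probability at least $1-\exp(-hk^{-1/8})=1-o(1)$. So the algorithm fails with probability $1-o(1)$, a contradiction.
\end{proof}

\appendix
\section{Standard Inequalities}

Let $Y$ be a sum of $N$ independent $0/1$ variables. For $a>0$ and $0\le\nu\le\E Y$,
\[
\Pr(Y\le\nu/2)\le e^{-\nu/8},\qquad \Pr(|Y-\E Y|\ge a)\le2e^{-a^2/(2\E Y+a)} .
\]
Each of $\Pr(Y\le\E Y-a)$ and $\Pr(Y\ge\E Y+a)$ is also at most $e^{-2a^2/N}$. The same bounds hold for a hypergeometric variable with $N$ draws \cite{Hoe63}.

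We write $d(p\|p')$ for the relative entropy, in bits, between Bernoulli distributions. It is jointly convex. Suppose an adaptive algorithm is run against two oracles, each of which answers every query independently from a distribution depending only on the query, and that it halts almost surely against the first. If an event determined by the halted run has probabilities $p$ and $p'$, then $d(p\|p')$ is at most the expectation, against the first oracle, of the sum over all queries made of the relative entropy between the two answer distributions. This follows from the chain rule and data processing; see \cite[Lemma 1]{KCG16}.

\end{document}
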